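\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\gaussian}{\mathcal{N}_{u_0}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Bernstein--von Mises theorem\\ for Bayesian probabilistic numerics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudlitz and Wang recently proved a Bernstein--von Mises theorem, in Wasserstein distance over Sobolev spaces of positive order, for the solution of a nonlinear PDE observed by noisy collocation. We give a short and elementary proof. A union bound over a single net controls the log-likelihood both near the truth and far from it, after which the posterior density can be compared directly with a Gaussian density. No contraction theorem, chaining or Laplace transform is needed. The argument allows a wider range of priors and treats the posterior mean and mode together, without a second derivative of the differential operator. The validity of the Laplace approximation follows in a few more lines.
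\end{abstract}

\section{Introduction}

A Bayesian solver for a differential equation $\op[u]=f$ places a prior on the unknown function $u$ and conditions on finitely many evaluations of $f$. The spread of the posterior is then reported as a measure of numerical error; see \cite{COSG} for the general programme and \cite{CHOS} for Gaussian-process solvers of nonlinear equations. When the evaluations are noisy, the large-sample shape of this posterior is the subject of Bernstein--von Mises (BvM) theorems.

Gaudlitz and Wang \cite{GW} proved such a theorem for truncated Gaussian series priors. Their proof follows the established route to BvM theorems in function spaces \cite{CN13,CR15,N24}. A general contraction theorem localises the posterior, and chaining gives a local expansion of the likelihood. A Cameron--Martin shift then identifies the Laplace transforms of linear functionals. These yield finite-dimensional limits and moment bounds, which are assembled into Wasserstein convergence. Centring at the maximum a posteriori (MAP) estimator takes a separate rate theorem for penalised least squares and an analysis of the Hessian. For scalar functionals in white noise and histogram models, Rosa \cite{R26} has recently replaced the Laplace transforms by Stein's method, again after localising the posterior.

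Our aim is to show that the theorem of \cite{GW} has a direct proof, which uses only Hoeffding's lemma, the covering number of a Euclidean ball and Gaussian integrals.

\subsection{Main contributions}

Let $\op$ have order $m$ on a domain in $\mathbb R^d$, let the true solution $u_0$ have Sobolev regularity $m+\beta$ with $\beta>2d$, and let $0<\gamma<m-d/2$. Theorem~\ref{thm:bvm} states that, given $N$ observations, the posterior law of $\sqrt N(u-\bar u_N)$ converges to the canonical Gaussian measure $\gaussian$ in the Wasserstein-$1$ distance of $H^\gamma$. Here $\bar u_N$ is the posterior mean, and it may be replaced by any MAP estimator. This contains Theorems 3.7 and 3.13 of \cite{GW}. It improves on them in two respects: the prior smoothness may satisfy $\beta_0<\beta+d/2$ instead of $\beta_0<\beta+d/4$, and the MAP centring needs no second-order assumption. The latter possibility is raised in \cite[Remark 3.14]{GW}. Theorem~\ref{thm:laplace} recovers the Laplace approximation of \cite[Theorem 3.16]{GW}. We use none of the results of \cite{GW}.

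The proof rests on one observation. Because $\op$ is globally Lipschitz, the quadratic bound on its linearisation error, which is assumed near $u_0$, holds everywhere. The nonlinear stochastic part of the log-likelihood is therefore sub-Gaussian at each point, with a scale that is quadratic in the distance to $u_0$. A union bound makes this uniform on a ball of polynomial radius, outside which the prior suppresses all mass. Near $u_0$ the resulting error tends to zero, and away from $u_0$ it is dominated by the expected log-likelihood. One estimate thus gives both the local expansion and the tails of the posterior.

Comparing the posterior density with a Gaussian one on a ball, and discarding the tails, is the classical approach to BvM theorems \cite[Chapter 10]{vdV}. It was developed for growing dimension by Ghosal \cite{G99}, Bontemps \cite{B11} and Spokoiny \cite{S13}. Closest to our argument is that of Lu \cite{L17}, who combines global stability with a quadratic remainder bound for nonlinear inverse problems in $\mathbb R^D$ and also notes the extension to moments. His prior is compactly supported and his model has no random design. Keeping the Gaussian prior inside the quadratic approximation, and reading off the mode from that approximation, follows Spokoiny and Panov \cite{SP19}. They assume that the stochastic part of the log-likelihood is linear and that its mean is concave, neither of which is available here. The decomposition of the likelihood and the construction of $\gaussian$ are those of \cite{GW}.

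\subsection{Outline}

Section~\ref{sec:model} recalls the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:example} gives an example. Appendix~\ref{sec:proof} contains the entire proof of the BvM theorem. The Laplace approximation is deduced in Appendix~\ref{sec:prooflaplace}.

\section{Statistical model, prior and posterior}\label{sec:model}

\subsection{Notation}

All function spaces are taken over a bounded smooth domain $\X\subset\mathbb R^d$. The symbols $\lesssim$ and $\sim$ hide constants that depend neither on $N$, nor on the resolution level, nor on the variable functions in the estimate. We write $\W$ for the Wasserstein-$1$ distance on $H^\gamma$. By Kantorovich--Rubinstein duality \cite[Chapter 6]{V09}, $\W(\mu,\nu)$ is both the infimum of $\mathrm E\|U-U'\|_{H^\gamma}$ over couplings of $\mu$ and $\nu$, and the supremum of $\int\varphi\,\mathrm d(\mu-\nu)$ over $1$-Lipschitz functions $\varphi$.

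\subsection{Statistical setting}

Let $m\in\mathbb N$, let $\V$ be a closed subspace of $H^m$, and let $\op\colon\V\to L^2$. Fix $\beta>d/2$, and suppose that $\op[u]$ is a continuous function whenever $u\in\V\cap H^{m+\beta}$. For a fixed $u_0\in\V\cap H^{m+\beta}$ we observe the pairs $(X_i,Y_i)$, where
\[
Y_i=\op[u_0](X_i)+\sigma\xi_i,\qquad i=1,\dots,N.
\]
The variables $X_i$ and $\xi_i$ are all independent, the $\xi_i$ are standard normal, and the $X_i$ have a common density $p$ bounded above and away from zero. Probabilities refer to this law. We put $\|g\|_{L^2_p}^2=\int g^2p$, and the log-likelihood is
\[
\ell_N(u)=-\frac1{2\sigma^2}\sum_{i=1}^N\big(Y_i-\op[u](X_i)\big)^2 .
\]

\subsection{The Gaussian series prior and its posterior}

\begin{ass}[Approximation spaces]\label{ass:spaces}
The spaces $V_j=\operatorname{span}(\psi_\mu:|\mu|\le j)\subset\V$ are generated by an $L^2$-orthonormal system $(\psi_\mu)$ with levels $|\mu|$. They satisfy $\dim V_j\sim2^{jd}$, and their union is dense in $\V$. Let $P_j$ be the $L^2$-orthogonal projection onto $V_j$. There is $S>m+\beta+d/2$ such that, for $0\le s<t<S$, $u\in\V\cap H^t$ and $v\in V_j$,
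\begin{gather*}
\|P_ju\|_{H^t}\lesssim\|u\|_{H^t},\qquad
\|u-P_ju\|_{H^s}\lesssim2^{-j(t-s)}\|u\|_{H^t},\qquad
\|v\|_{H^t}\lesssim2^{j(t-s)}\|v\|_{H^s},\\
\|u\|_{H^s}^2\lesssim\sum_\mu2^{2s|\mu|}\langle u,\psi_\mu\rangle_{L^2}^2\lesssim\|u\|_{H^t}^2 .
\end{gather*}
\end{ass}

Choose $J=J_N$ with $2^J\sim N^{1/(2\beta+d)}$, and let $\beta_0>d/2$. The prior is the law of $\sum_{|\mu|\le J}2^{-(m+\beta_0)|\mu|}\zeta_\mu\psi_\mu$ with independent standard normal $\zeta_\mu$. The posterior then has a Lebesgue density on $V_J$ proportional to $\exp(\ell_N^{\rm reg})$, where
\[
\ell_N^{\rm reg}(u)=\ell_N(u)-\tfrac12\|u\|_\HH^2,\qquad
\|u\|_\HH^2=\sum_{|\mu|\le J}2^{2(m+\beta_0)|\mu|}\langle u,\psi_\mu\rangle_{L^2}^2 .
\]
We denote the posterior by $\Pi_N$ and its mean by $\bar u_N$. A MAP estimator $\hat u_N$ is any measurable maximiser of $\ell_N^{\rm reg}$ over $V_J$. For $v\in V_J$, we write $\Pi_N^{v}$ for the law of $\sqrt N(u-v)$ when $u$ is drawn from $\Pi_N$.

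\section{Main results}\label{sec:main}

\subsection{The BvM theorem}

Assumption~\ref{ass:spaces} and the next two assumptions are contained in Assumptions 2.1, 3.1 and 3.5 of \cite{GW}, respectively. We list only the parts that we use.

\begin{ass}[Stability]\label{ass:stab}
For $u\in\V$ we have $\|\op[u]-\op[u_0]\|_{L^2_p}\gtrsim\|u-u_0\|_{H^m}$. For $u,v\in\V\cap W^{m,\infty}$ we have $\|\op[u]-\op[v]\|_\infty\lesssim\|u-v\|_{W^{m,\infty}}$.
\end{ass}

\begin{ass}[Linearisation at the truth]\label{ass:lin}
The map $\op$ has a Fr\'echet derivative $A=\mathcal D\op_{u_0}$ at $u_0$, with $\|Ah\|_{L^2_p}\sim\|h\|_{H^m}$ on $\V$ and $\|Ah\|_\infty\lesssim\|h\|_{W^{m,\infty}}$ on $\V\cap W^{m,\infty}$. For some open neighbourhood $\mathcal U$ of $u_0$ in $\V$,
\begin{equation}\label{eq:remainder}
\|\op[u]-\op[u_0]-A(u-u_0)\|_\infty\lesssim\|u-u_0\|_{W^{m,\infty}}^2,\qquad u\in\mathcal U\cap W^{m,\infty}.
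\end{equation}
\end{ass}

From now on $\V$ carries the inner product of local asymptotic normality (LAN),
\[
\langle h,k\rangle=\sigma^{-2}\langle Ah,Ak\rangle_{L^2_p},\qquad |h|=\langle h,h\rangle^{1/2}\sim\|h\|_{H^m}.
\]
Let $0<\gamma<m-d/2$, and let $\iota\colon\V\to H^\gamma$ be the inclusion. By Assumption~\ref{ass:spaces}, $\iota$ is within $O(2^{-j(m-\gamma)})$ in operator norm of $\iota P_j$, which has rank $O(2^{jd})$. Its $k$th singular value is thus $O(k^{-(m-\gamma)/d})$, and so $\iota$ is Hilbert--Schmidt. For an orthonormal basis $(e_k)$ of $\V$ and independent standard normal $\zeta_k$, the series $\sum_k\zeta_ke_k$ therefore converges in mean square in $H^\gamma$. Its law $\gaussian$ has covariance $\iota\iota^*$ for every choice of basis, and is the limiting measure of \cite{GW}.

\begin{thm}[BvM theorem centred at the mean or the MAP]\label{thm:bvm}
Suppose that Assumptions \ref{ass:spaces}, \ref{ass:stab} and \ref{ass:lin} hold, and that
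\[
\beta>2d,\qquad d/2<\beta_0<\beta+d/2,\qquad 0<\gamma<m-d/2 .
\]
Then, in probability as $N\to\infty$,
\[
\W\big(\Pi_N^{\bar u_N},\gaussian\big)\to0\qquad\text{and}\qquad\W\big(\Pi_N^{\hat u_N},\gaussian\big)\to0 .
\]
\end{thm}
\begin{proof}
The proof occupies Appendix~\ref{sec:proof}.
\end{proof}

\begin{rem}
The proof also shows that the posterior is asymptotically equal, in total variation, to an explicit Gaussian measure on $V_J$; see \eqref{eq:tv}. If $\gamma>d/2$, the Sobolev embedding transfers Theorem~\ref{thm:bvm} to the uniform norm.
\end{rem}

\subsection{The Laplace approximation}

The Laplace approximation is defined through the Hessian of $\ell_N^{\rm reg}$, so second derivatives enter at this point. The following conditions are contained in Assumptions 3.5 and 3.12 of \cite{GW}.

\begin{ass}[Second derivatives]\label{ass:second}
The map $\op$ is twice continuously Fr\'echet differentiable on $\mathcal U$. For $u,v\in\mathcal U\cap W^{m,\infty}$ and for $h,k\in\V$ in the unit ball of $W^{m,\infty}$,
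\begin{gather*}
\|\mathcal D\op_u[h]-Ah\|_\infty\lesssim\|u-u_0\|_{W^{m,\infty}},\qquad\|\mathcal D^2\op_u[h,k]\|_\infty\lesssim1,\\
\|(\mathcal D^2\op_u-\mathcal D^2\op_v)[h,k]\|_\infty\lesssim\|u-v\|_{W^{m,\infty}} .
\end{gather*}
\end{ass}

We identify bilinear forms on $V_J$ with operators through the LAN inner product, and write $\mathsf N(v,\Sigma)$ for the Gaussian measure on $V_J$ with mean $v$ and covariance operator $\Sigma$.

\begin{thm}[Laplace approximation]\label{thm:laplace}
In the setting of Theorem~\ref{thm:bvm}, suppose also that Assumption~\ref{ass:second} holds. Then $\mathcal J_N=-N^{-1}\mathcal D^2\ell_N^{\rm reg}(\hat u_N)$ is positive definite with probability tending to one, and
\[
\sqrt N\,\W\big(\Pi_N,\mathsf N(\hat u_N,N^{-1}\mathcal J_N^{-1})\big)\to0\quad\text{in probability.}
\]
\end{thm}
\begin{proof}
This is shown in Appendix~\ref{sec:prooflaplace}.
\end{proof}

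\section{Example: a semilinear elliptic equation}\label{sec:example}

Theorem~\ref{thm:bvm} applies to all the examples of \cite[Section 4]{GW}, and it allows rougher nonlinearities. As in the first of those examples, take $d\le3$, $m=2$, $\V=H^2\cap H^1_0$, spaces satisfying Assumption~\ref{ass:spaces}, and
\[
\op[u]=-\Delta u+\lambda u+\tau(u),\qquad\lambda>0,\quad0\le\tau'\le K .
\]
In place of smoothness of $\tau$, suppose only that $\tau'$ is Lipschitz. Both $\op[u_0+h]-\op[u_0]$ and $Ah$ have the form $-\Delta h+qh$ with $\lambda\le q\le\lambda+K$. Testing against $h$ gives $\lambda\|h\|_{L^2}\le\|-\Delta h+qh\|_{L^2}$, and elliptic regularity then gives $\|h\|_{H^2}\sim\|-\Delta h+qh\|_{L^2}$. The uniform-norm bounds hold because $\tau$ is Lipschitz and the linearisation error is pointwise $O(h^2)$. Hence the MAP-centred BvM theorem holds for $0<\gamma<2-d/2$, although $\ell_N^{\rm reg}$ need not be twice differentiable.

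\appendix

\section{Proof of Theorem \ref{thm:bvm}}\label{sec:proof}

Dividing the $Y_i$ and $\op$ by $\sigma$ changes neither the posterior nor the LAN norm, so we take $\sigma=1$. Throughout, $N$ is sufficiently large. The conditions on $\beta$ and $\beta_0$ allow us to fix $\eta$ and $b$ with
\[
d/2<\eta<\min\{d,(\beta-d)/2\},\qquad\max\{\beta,\beta_0\}<b<\beta+d/2 .
\]
Put
\[
D=\dim V_J,\qquad B=2^{J\eta},\qquad\eps_N=\sqrt{D/N}\,\log N,\qquad w(u)=\max\{|u-u_0|,\eps_N\}.
\]
Since $N\sim2^{J(2\beta+d)}$, we have $\sqrt{D/N}\sim2^{-J\beta}$ and
\begin{equation}\label{eq:rates}
B^2\eps_N\le\delta_N:=NB^2\eps_N^3\sim2^{J(2\eta+d-\beta)}\log^3N\to0,\qquad 2^{2Jb}/N\to0 .
\end{equation}
Assumption~\ref{ass:spaces} and the Sobolev embedding $H^{m+s}\subset W^{m,\infty}$, $s>d/2$, give for $u\in V_J$
\begin{gather}
|u|+\|u\|_{W^{m,\infty}}\lesssim\|u\|_{H^{m+\beta_0}}\lesssim\|u\|_\HH\lesssim\|u\|_{H^{m+b}}\lesssim2^{Jb}|u|,\label{eq:norms}\\
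|P_Ju_0-u_0|\lesssim\sqrt{D/N},\qquad\|P_Ju_0\|_\HH\lesssim2^{J(b-\beta)}\|P_Ju_0\|_{H^{m+\beta}}\lesssim\sqrt D,\label{eq:bias}\\
\|u-u_0\|_{W^{m,\infty}}\lesssim B|u-P_Ju_0|+\|P_Ju_0-u_0\|_{H^{m+\eta}}\lesssim Bw(u).\label{eq:sup}
\end{gather}

\subsection{A global expansion of the likelihood}

For $u\in V_J$ let $g_u=\op[u]-\op[u_0]$ and $\rho_u=g_u-A(u-u_0)$. These functions can be evaluated pointwise: for $h\in\V\cap H^{m+\beta}$, \eqref{eq:remainder} shows that $Ah$ is a uniform limit of continuous difference quotients. There is a constant $C_1$ such that
\begin{equation}\label{eq:envelope}
\|g_u\|_\infty^2+\|\rho_u\|_\infty\le C_1B^2w(u)^2\qquad\text{for all }u\in V_J .
\end{equation}
For $g_u$ this follows from Assumption~\ref{ass:stab} and \eqref{eq:sup}, and for $\rho_u$ with $u\in\mathcal U$ it follows from \eqref{eq:remainder} and \eqref{eq:sup}. If $u\notin\mathcal U$, then $w(u)\gtrsim1$, and so
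\[
\|\rho_u\|_\infty\le\|g_u\|_\infty+\|A(u-u_0)\|_\infty\lesssim Bw(u)\lesssim B^2w(u)^2 .
\]

Expanding the squares in $\ell_N$ gives the identity
\begin{equation}\label{eq:identity}
\ell_N(u)-\ell_N(u_0)=-\tfrac N2\|g_u\|_{L^2_p}^2+Z_N(u-u_0)+R_N(u),
\end{equation}
where
\[
Z_N(h)=\sum_{i=1}^N\xi_i\,(Ah)(X_i),\qquad
R_N(u)=\sum_{i=1}^N\Big\{\xi_i\rho_u(X_i)-\tfrac12\big(g_u(X_i)^2-\|g_u\|_{L^2_p}^2\big)\Big\}.
\]
Let $\mathbb K_N=\{u\in V_J:\|u\|_\HH\le N\}$. The next lemma is the only place where the law of the data is used.

\begin{lem}\label{lem:event}
On events $\Omega_N$ of probability tending to one, $\sum_{i=1}^N\xi_i^2\le2N$ and
\begin{align}
|Z_N(u-u_0)|&\le\sqrt{ND\log N}\,|u-u_0|&&\text{for all }u\in V_J,\label{eq:score}\\
|R_N(u)|&\lesssim B^2\eps_N\,Nw(u)^2&&\text{for all }u\in\mathbb K_N.\label{eq:R}
\end{align}
\end{lem}

\begin{proof}
The first claim follows from the law of large numbers. Let $(f_k)$ be an orthonormal basis of $V_J+\mathbb Ru_0$. Then $\mathrm E\sum_kZ_N(f_k)^2\le N(D+1)$, so \eqref{eq:score} follows from the Markov and Cauchy--Schwarz inequalities.

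Fix $v\in V_J$ and put $M_v=C_1B^2w(v)^2$. Hoeffding's lemma \cite[Lemma 2.2]{BLM} states that a centred variable with values in an interval of length $L$ has moment generating function at most $e^{t^2L^2/8}$. Integrating first over $\xi_i$ and then over $X_i$, and using \eqref{eq:envelope}, we find that each summand of $R_N(v)$ has moment generating function at most $e^{t^2M_v^2/2}e^{t^2M_v^2/32}\le e^{t^2M_v^2}$. The Chernoff bound gives
\[
\mathrm P\big(|R_N(v)|>N\eps_NM_v\big)\le2e^{-N\eps_N^2/4}=2e^{-D(\log N)^2/4}.
\]
A ball of radius $r$ in a $D$-dimensional Euclidean space contains an $s$-net of at most $(1+2r/s)^D$ points \cite[Corollary 4.2.13]{Ver}. Hence $\mathbb K_N$ contains an $N^{-3}$-net for $\|\cdot\|_\HH$ of size at most $(3N^4)^D=e^{O(D\log N)}$. By the union bound, with probability tending to one, $|R_N(v)|\le N\eps_NM_v$ at every point $v$ of this net.

Given $u\in\mathbb K_N$, choose $v$ in the net with $\|u-v\|_\HH\le N^{-3}$. By \eqref{eq:norms} and Assumptions \ref{ass:stab} and \ref{ass:lin},
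\[
\|g_u-g_v\|_\infty+\|\rho_u-\rho_v\|_\infty\lesssim N^{-3},\qquad\|g_u\|_\infty+\|g_v\|_\infty\lesssim N,\qquad w(v)\le2w(u).
\]
As $\sum_i|\xi_i|\le2N$, it follows that $|R_N(u)-R_N(v)|\lesssim N^{-1}$. The right-hand side of \eqref{eq:R} is at least $N\eps_N^3\ge N^{-1/2}$, so \eqref{eq:R} holds at $u$.
\end{proof}

Put $F(u)=\ell_N^{\rm reg}(u)-\ell_N(u_0)$, so that the posterior density is proportional to $e^F$. We compare $F$ with the quadratic function
\[
Q(u)=-\tfrac N2|u-u_0|^2+Z_N(u-u_0)-\tfrac12\|u\|_\HH^2,\qquad u\in V_J .
\]
It has a unique maximiser $u^*\in V_J$, and
\begin{equation}\label{eq:square}
Q(u^*+h)=Q(u^*)-\tfrac N2|h|^2-\tfrac12\|h\|_\HH^2,\qquad h\in V_J .
\end{equation}
Let $\mathbb B_N=\{u\in V_J:|u-u_0|\le\eps_N\}$. By \eqref{eq:rates} and \eqref{eq:norms}, $\mathbb B_N\subset\mathbb K_N$.

\begin{lem}\label{lem:compare}
There are constants $c_0,C_0>0$ such that, on $\Omega_N$,
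\begin{enumerate}[(i)]
\item $|F(u)-Q(u)|\le C_0\delta_N$ for $u\in\mathbb B_N$;
\item $\max\{F(u),Q(u)\}\le-c_0D\log^2N-\frac14\|u\|_\HH^2$ for $u\in V_J\setminus\mathbb B_N$;
\item $Q(u^*)\ge-D\log N$ and $u^*\in\mathbb B_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:identity},
\[
F(u)-Q(u)=R_N(u)+\tfrac N2\big(|u-u_0|^2-\|g_u\|_{L^2_p}^2\big).
\]
The first term is $O(\delta_N)$ by \eqref{eq:R}. So is the second, because $\|g_u\|_{L^2_p}$ differs from $|u-u_0|\le\eps_N$ by at most $\|\rho_u\|_\infty\lesssim B^2\eps_N^2\le\eps_N$.

(ii) Let $r=|u-u_0|>\eps_N$, so that $Nr^2\ge D\log^2N$. By \eqref{eq:score}, $|Z_N(u-u_0)|\le Nr^2/\sqrt{\log N}$, which proves the bound for $Q$. If $u\in\mathbb K_N$, then also $|R_N(u)|\lesssim\delta_NNr^2$ by \eqref{eq:R} and \eqref{eq:rates}, while $\|g_u\|_{L^2_p}\gtrsim r$ by Assumption~\ref{ass:stab}. Thus \eqref{eq:identity} is at most $-c_0Nr^2$, which proves the bound for $F$. If $u\notin\mathbb K_N$, we use $\ell_N(u)-\ell_N(u_0)\le\frac12\sum_i\xi_i^2\le N$ to get
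\[
F(u)\le N-\tfrac14N^2-\tfrac14\|u\|_\HH^2 .
\]
This suffices because $D\log^2N=o(N)$.

(iii) By \eqref{eq:bias} and \eqref{eq:score}, $Q(u^*)\ge Q(P_Ju_0)\ge-CD\sqrt{\log N}\ge-D\log N$. In view of (ii), this forces $u^*\in\mathbb B_N$.
\end{proof}

\subsection{Convergence of the Gaussian measures}

\begin{lem}\label{lem:gauss}
There is a deterministic sequence $t_N\to0$ such that every symmetric operator $T$ on $V_J$ with $\|T-I\|\le1/2$ satisfies
\[
\W\big(\mathsf N(0,T^{-1}),\gaussian\big)\le\|\iota\|_{\rm HS}\,\|T-I\|+t_N .
\]
Here $\|\cdot\|$ is the operator norm for the LAN inner product.
\end{lem}

\begin{proof}
The spaces $V_j$ are nested with dense union. Hence $\V$ has an orthonormal basis $(e_k)$ whose first $\dim V_j$ elements span $V_j$, for every $j$. Couple the two laws as $T^{-1/2}\sum_{k\le D}\zeta_ke_k$ and $\sum_k\zeta_ke_k$. The expected $H^\gamma$-distance between these vectors is at most
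\[
\|\iota(T^{-1/2}-I)\|_{\rm HS}+t_N,\qquad\text{where }t_N^2=\sum_{k>D}\|e_k\|_{H^\gamma}^2 .
\]
Since $\iota$ is Hilbert--Schmidt, $t_N\to0$. Finally, $|x^{-1/2}-1|\le|x-1|$ for $x\ge1/2$, so $\|T^{-1/2}-I\|\le\|T-I\|$.
\end{proof}

\subsection{Comparison of densities and centring}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
We work on $\Omega_N$, and all limits below are uniform over this event. Integrals are with respect to Lebesgue measure on $V_J$. Put
\[
q=\frac{e^Q}{\int e^Q},\qquad f=\frac{e^F}{\int e^Q},\qquad\phi(u)=1+\sqrt N\|u-u^*\|_{H^\gamma}.
\]

\textbf{Step 1: the Gaussian density.}
By \eqref{eq:square}, the law of $\sqrt N(u-u^*)$ under $q$ is $\Gamma_N=\mathsf N(0,T_N^{-1})$, where $\langle T_Nh,h\rangle=|h|^2+\|h\|_\HH^2/N$. By \eqref{eq:norms} and \eqref{eq:rates},
\begin{equation}\label{eq:TN}
\|T_N-I\|\lesssim2^{2Jb}/N\to0 .
\end{equation}
Lemma~\ref{lem:gauss} gives $\W(\Gamma_N,\gaussian)\to0$. In particular the first moments of $\Gamma_N$ are bounded, that is, $\int\phi q\lesssim1$.

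\textbf{Step 2: the posterior density.}
On $\mathbb B_N$ we have $|f-q|\lesssim\delta_Nq$ by Lemma~\ref{lem:compare}(i), so $\int_{\mathbb B_N}\phi|f-q|\lesssim\delta_N$. For the complement, Lemma~\ref{lem:compare}(iii), \eqref{eq:norms} and \eqref{eq:square} give
\[
\phi(u)\lesssim\sqrt N(1+\|u\|_\HH)\lesssim\sqrt Ne^{\|u\|_\HH^2/8},\qquad Q(u^*+h)\ge-D\log N-CN\|h\|_\HH^2 .
\]
Together with Lemma~\ref{lem:compare}(ii), these bounds yield
\[
\int_{V_J\setminus\mathbb B_N}\phi\,(f+q)\lesssim\sqrt N\,e^{-c_0D\log^2N+D\log N}\,
\frac{\int e^{-\|u\|_\HH^2/8}\,\mathrm du}{\int e^{-CN\|h\|_\HH^2}\,\mathrm dh}.
\]
By scaling, the ratio of integrals equals $(8CN)^{D/2}=e^{O(D\log N)}$, so the right-hand side tends to zero. Hence $\int\phi|f-q|\to0$, and in particular $a:=\int f\to1$. The posterior density is $f/a$, and
\begin{equation}\label{eq:tv}
\Delta_N:=\int\phi\,\Big|\frac fa-q\Big|\le\frac1a\int\phi|f-q|+\Big|\frac1a-1\Big|\int\phi q\to0 .
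\end{equation}
A $1$-Lipschitz function $\varphi$ on $H^\gamma$ with $\varphi(0)=0$ satisfies $|\varphi(\sqrt N(u-u^*))|\le\phi(u)$. By duality, $\W(\Pi_N^{u^*},\Gamma_N)\le\Delta_N$. With Step 1 we conclude that $\W(\Pi_N^{u^*},\gaussian)\to0$.

\textbf{Step 3: the two centrings.}
Since $\W(\Pi_N^v,\Pi_N^{u^*})\le\sqrt N\|v-u^*\|_{H^\gamma}$ for $v\in V_J$, it remains to show that both estimators lie within $o(N^{-1/2})$ of $u^*$. The mean of $q$ is $u^*$, so
\[
\sqrt N\|\bar u_N-u^*\|_{H^\gamma}=\Big\|\int\sqrt N(u-u^*)\Big(\frac fa-q\Big)\Big\|_{H^\gamma}\le\Delta_N\to0 .
\]
For the MAP, parts (i) and (iii) of Lemma~\ref{lem:compare} give
\[
F(\hat u_N)\ge F(u^*)\ge Q(u^*)-C_0\delta_N\ge-D\log N-1 .
\]
By part (ii), $\hat u_N\in\mathbb B_N$. Part (i) now gives $Q(\hat u_N)\ge Q(u^*)-2C_0\delta_N$, and \eqref{eq:square} yields
\[
N\|\hat u_N-u^*\|_{H^\gamma}^2\lesssim N|\hat u_N-u^*|^2\le4C_0\delta_N\to0 .\qedhere
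\]
\end{proof}

\section{Proof of Theorem \ref{thm:laplace}}\label{sec:prooflaplace}

We keep the notation of Appendix~\ref{sec:proof}. By scaling and the triangle inequality, the quantity in the theorem is at most
\[
\W\big(\Pi_N^{\hat u_N},\gaussian\big)+\W\big(\mathsf N(0,\mathcal J_N^{-1}),\gaussian\big).
\]
By Theorem~\ref{thm:bvm} and Lemma~\ref{lem:gauss}, both claims follow once we show that $\|\mathcal J_N-I\|\to0$ in probability.

On $\Omega_N$ we have $\hat u_N\in\mathbb B_N\subset\mathcal U$. The uniform-norm bounds in Assumption~\ref{ass:second} allow us to differentiate $u\mapsto\op[u](X_i)$ twice, which gives
\[
\mathcal J_N=\frac1N\sum_{i=1}^NH_i(\hat u_N)+(T_N-I),
\]
where
\[
H_i(u)[h,k]=\big(\mathcal D\op_u[h]\,\mathcal D\op_u[k]+(g_u-\xi_i)\,\mathcal D^2\op_u[h,k]\big)(X_i).
\]
Unit vectors $h,k\in V_J$ have $W^{m,\infty}$-norm $O(B)$, and $\|\hat u_N-u_0\|_{W^{m,\infty}}\lesssim B\eps_N\le1$ by \eqref{eq:sup}. Assumptions \ref{ass:stab}, \ref{ass:lin} and \ref{ass:second} therefore give
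\[
\|H_i(\hat u_N)-H_i(u_0)\|\lesssim(1+|\xi_i|)B^3\eps_N .
\]
In an orthonormal basis of $V_J$, the matrices $H_i(u_0)$ are independent with mean $I$, and each of their $D^2$ entries has variance $O(B^4)$. Bounding the operator norm by the Frobenius norm, we get $\mathrm E\|N^{-1}\sum_iH_i(u_0)-I\|^2\lesssim D^2B^4/N$. With \eqref{eq:TN}, it follows that
\[
\|\mathcal J_N-I\|=O_{\mathrm P}\big(B^3\eps_N+DB^2N^{-1/2}\big)+o(1).
\]
Since $B\lesssim D\le N\eps_N^2$ and $N^{-1/2}\le\eps_N$, both terms in the bracket are $O(\delta_N)$, and $\delta_N\to0$ by \eqref{eq:rates}. \qed

\end{document}
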